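\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Part}{\operatorname{Part}}

\begin{document}

\title{$Q$-functions of lambda opers and of monster potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

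\begin{abstract}
Masoero, Mukhin and Raimondo conjectured that the $\lambda$-opers of the $\widehat{\mathfrak{sl}}_2$ Gaudin model and the monster potentials of Bazhanov, Lukyanov and Zamolodchikov have the same $Q$-functions. We prove this for all non-resonant parameters by showing that the two families are gauge equivalent. In this generality the apparent singularities must be allowed to collide. We prove that generically they do not collide, and that both families are counted by partitions. This gives the conjecture in its original form for generic parameters, the weak BLZ conjecture, and the number of solutions of the Gaudin Bethe Ansatz equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we compare the Schr\"odinger operators
\begin{equation}\label{LG}
L^G=\partial_x^2-\left(\frac{l(l+1)}{x^2}+\sum_{i=1}^{d_0}\Big(\frac{2}{(x-s_i)^2}+\frac{k+s_i/(s_i-1)}{x(x-s_i)}\Big)+x^k(x-1)\la^2\right),
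\end{equation}
where $k>-2$, with the monster potential operators
\begin{equation}\label{LB}
L^{BLZ}=\partial_z^2-\left(\frac{\bar l(\bar l+1)}{z^2}+\frac1z+\sum_{i=1}^{d}\Big(\frac{2}{(z-\bar z_i)^2}+\frac{\bar k-2}{z(z-\bar z_i)}\Big)-z^{\bar k-2}\bar\la\right).
\end{equation}
In both families the poles are distinct and non-zero, $s_i\neq1$, and the monodromy about the poles is trivial for all values of the spectral parameter. Masoero, Mukhin and Raimondo \cite{MMR} proved that the connection coefficients $Q_\pm$ of $L^G$ satisfy the same $QQ$-system as the connection coefficients $\bar Q_\pm$ of $L^{BLZ}$. Their main conjecture is that these functions coincide, under a bijection between the operators $L^{BLZ}$ and the operators $L^G$ with a given integer charge $r$, where
\begin{equation}\label{param}
d_0=d+r^2,\qquad \bar k=\frac{k+2}{k+3},\qquad \bar l+\frac12=\frac{l+\frac12-(k+2)r}{k+3}.
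\end{equation}
We obtain the following results.
\begin{itemize}
\item If poles are allowed to collide, the conjecture holds for all $k>-2$, all $d$ and $r$, and all $l$ such that
\begin{equation}\label{NRintro}
\pm(2l+1)\notin\N+(k+2)\N,\qquad \pm(2\bar l+1)\notin\N+\bar k\N,\qquad \N=\Z_{\geq0}.
\end{equation}
These are the usual conditions under which $Q_\pm$ and $\bar Q_\pm$ are defined. The bijection is a rational gauge transformation, and it is the only one that matches the $Q$-functions (Theorem \ref{thm:main}, Proposition \ref{prop:unique}). If collisions are forbidden, the conjecture fails at some values of $l$ satisfying \eqref{NRintro} (Example \ref{ex:collision}).
\item For each $d$ and $r$ and all but finitely many $l$, both families have $\Part(d)$ members, where $\Part(d)$ is the number of partitions of $d$. No collisions occur, except possibly in the BLZ family when $k=-8/5$ (Theorems \ref{thm:BLZcount} and \ref{thm:Gcount}). So for generic parameters the conjecture is true as originally stated (Corollary \ref{cor:final}).
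\item For all but finitely many $l$, each operator $L^G$ with $d_0$ poles comes from exactly one solution of the Gaudin Bethe Ansatz equations. The solutions with $d_0-d_1=r$ number $\Part(d_0-r^2)$ (Theorem \ref{thm:Gcount}).
\end{itemize}

\medskip\noindent
{\bf The two families and earlier work.}
The operators \eqref{LB} were introduced in \cite{BLZ} to extend the ODE/IM correspondence of \cite{DT} to the excited states of quantum KdV. The operators \eqref{LG} belong to the theory of affine Gaudin models \cite{FF,FJM,GLVW,KL}. They are produced by the solutions of the Bethe Ansatz equations (BAE)
\begin{equation}\label{BAE}
\begin{aligned}
\frac{1/2}{s_i-1}+\frac{k/2-l}{s_i}+\sum_{j=1}^{d_1}\frac1{s_i-t_j}-\sum_{j\neq i}\frac1{s_i-s_j}&=0,\qquad i=1,\dots,d_0,\\
\frac l{t_i}+\sum_{j=1}^{d_0}\frac1{t_i-s_j}-\sum_{j\neq i}\frac1{t_i-t_j}&=0,\qquad i=1,\dots,d_1,
\end{aligned}
\end{equation}
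and then $r=d_0-d_1$. In \cite{MMR} the conjecture is proved for $d=0$. For $d>0$ it is derived there for $-2<k<-1$ and large $l$, by means of \cite{CM2}, from several further conjectures on the poles and on the zeroes of $Q_+$.

The weak BLZ conjecture \cite[Conjecture 1.1]{CM1} says that there are at most $\Part(d)$ operators \eqref{LB}, and generically exactly $\Part(d)$. Conti and Masoero \cite{CM1} reduced it to a perturbation problem for the zeroes of Wronskians of Hermite polynomials, which they treated for $d\leq9$; see also \cite{FV}. At the free-fermion point $k=-1$ the monster potentials, with collisions allowed, were recently classified by Masoero and Ruzza \cite{MR} and Zhou \cite{Zh}. Theorem \ref{thm:BLZcount} proves the weak BLZ conjecture for all $d$. Theorem \ref{thm:Gcount} proves the count of solutions of \eqref{BAE} predicted in \cite{FJM} and \cite[Conjectures 5.1 and 5.8]{MMR}, and the case of \cite[Conjecture 2.4]{MMR} that concerns $L^G$.

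\medskip\noindent
{\bf Gauge equivalence.}
In the variables $X=\la^2x^{k+3}$, $Y=\la^2x^{k+2}$, both operators define rank two connections along the same linear vector field on the plane. The poles of $L^G$ lie on lines $X/Y=\mathrm{const}$, and those of $L^{BLZ}$ on lines $X=\mathrm{const}$. We remove the apparent singularities along one pencil of lines, and then choose a cyclic vector of minimal growth along the other pencil. The tools are classical: Birkhoff--Grothendieck splitting and a form of the Grauert--M\"ulich argument, see \cite{OSS}. The shift by $r^2$ is the one familiar from sheaves on the blown-up plane \cite{NY}.

\medskip\noindent
{\bf Counting.}
We follow \cite{CM1} in letting $l\to\infty$, where the opers become perturbed harmonic oscillators. We solve the perturbation problem for all partitions by deforming the Darboux transformations. We then show that a cubic perturbation splits every multiple pole, as was observed experimentally in \cite[Section 3.1]{CM1}.

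\medskip\noindent
{\bf Further perspectives.}
We do not prove that the $Q$-functions are eigenvalues of the $Q$-operators of quantum KdV. For $k=-8/5$ we count the BLZ opers, but we do not show that their poles are generically distinct. A third pencil, $Y=\mathrm{const}$, corresponds to $\bar k\mapsto1/\bar k$. It should give the map between dual frames that is noted as missing in \cite{KP}; we do not pursue this here.

\medskip\noindent
{\bf Organization of the paper.}
Section \ref{sec:opers} contains the definitions. In Section \ref{sec:gauge} we construct the gauge transformations, and in Section \ref{sec:compare} we compare the $Q$-functions. Section \ref{sec:osc} treats deformations of the oscillator, and Section \ref{sec:count} applies them to the counting problems.

\section{Gaudin opers and BLZ opers}\label{sec:opers}
\subsection{A common form of the equations}
Fix a real $k>-2$ and set
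\[
a=k+3,\qquad b=k+2,\qquad x=e^t,\qquad X=\la^2x^a,\qquad Y=\la^2x^b,
\]
with $\la$ in the universal cover of $\C^*$. Thus $a-b=1$, $x=X/Y$, and
\[
\theta=\partial_t=aX\partial_X+bY\partial_Y.
\]
A prime denotes $\theta$ unless we say otherwise, and $\Wr(f,g)=fg'-f'g$. We study the equation
\begin{equation}\label{eq}
\varphi''=(X-Y+U)\varphi.
\end{equation}
The substitution $\psi=x^{1/2}\varphi$ turns $L^G\psi=0$ into \eqref{eq} with
\begin{equation}\label{UG}
U=p_0^2+\sum_i\Big(\frac{2s_ix}{(x-s_i)^2}+\frac{as_i-b}{s_i-1}\,\frac{x}{x-s_i}\Big),\qquad p_0=l+\tfrac12.
\end{equation}
The substitutions $z=X/a^2$, $\bar\la=(\la/a)^{2/a}$, $\psi=z^{1/2}\varphi$ turn $L^{BLZ}\psi=0$, where $\bar k=b/a$, into \eqref{eq} with the potential
\begin{equation}\label{UB}
\bar U=p^2+\sum_i\Big(\frac{2a^2Z_iX}{(X-Z_i)^2}+\frac{abX}{X-Z_i}\Big),\qquad p=a(\bar l+\tfrac12),\quad Z_i=a^2\bar z_i.
\end{equation}
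The last relation in \eqref{param} reads $p=p_0-br$.

\begin{defn}
A \emph{Gaudin oper} (resp.\ \emph{BLZ oper}) is a rational function $U$ of $x$ (resp.\ of $X$), regular at $0$ and $\infty$, such that for every $\la$ all solutions of \eqref{eq} are meromorphic in $t\in\C$. Its \emph{momentum} is a chosen square root of $U(0)$.

At a pole $t_s$ we have $U\sim n(n+1)(t-t_s)^{-2}$ with an integer $n\geq1$. The \emph{multiplicity} of the pole is $m_s=n(n+1)/2$, except that $m_s=n(n+1)/3$ for a pole of a Gaudin oper at $x=1$. The \emph{degree} of $U$ is $\sum m_s$, summed over the poles in the variable $x$ (resp.\ $X$). The oper is \emph{simple} if $n=1$ at every pole and, in the Gaudin case, $x=1$ is not a pole.
\end{defn}

Write \eqref{eq} as $\varphi''=(G+\Lambda P)\varphi$, where $\Lambda$ is the spectral parameter. In the Gaudin case $G=U$ and $P=e^{at}-e^{bt}$. In the BLZ case we shift $t$ so that $X=ce^{at}$, with any fixed $c\neq0$; then $G=X+U$ and $P=e^{bt}$. By continuity the monodromy about the poles is trivial at $\Lambda=0$ too. Where $P\ne0$, the substitution $\zeta=\int P^{1/2}dt$, $\psi=P^{1/4}\varphi$ gives
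\begin{equation}\label{liouville}
\partial_\zeta^2\psi=(u+\Lambda)\psi,\qquad u=G/P+P^{-1/4}\partial_\zeta^2P^{1/4}.
\end{equation}
We use the criterion of Duistermaat and Gr\"unbaum \cite{DG}:
\begin{quote}
(DG) All solutions of \eqref{liouville} are Laurent series at $\zeta_s$, for all $\Lambda$, if and only if $u=n(n+1)(\zeta-\zeta_s)^{-2}+\dots$ with $n\in\N$, and the coefficients of $(\zeta-\zeta_s)^{2j-1}$ vanish for $0\leq j\leq n$.
\end{quote}
It follows that $U$ has the polar part $m_s\big(2(t-t_s)^{-2}+(P'/P)(t_s)(t-t_s)^{-1}\big)$. Hence BLZ opers, and Gaudin opers regular at $x=1$, have the forms \eqref{UB} and \eqref{UG}, with each pole repeated $m_s$ times. In particular, the simple opers are exactly the operators \eqref{LG} and \eqref{LB}. For a BLZ oper of degree $d$ we get
\begin{equation}\label{Uinf}
\bar U(\infty)=\bar U(0)+abd.
\end{equation}

\subsection{Frobenius solutions and the charge}
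The conditions \eqref{NRintro} are
\begin{align}
\pm2p_0&\notin\N+b\N,\label{NRG}\\
\pm2p&\notin a\N+b\N.\label{NRB}
\end{align}
A Gaudin oper of momentum $p_0$ satisfying \eqref{NRG}, and a BLZ oper of momentum $p$ satisfying \eqref{NRB}, have the solutions
\[
\chi^\pm=x^{\pm p_0}F_\pm(x,Y),\qquad \bar\chi^\pm=X^{\pm p/a}\bar F_\pm(X,Y),
\]
where $F_\pm,\bar F_\pm$ are uniquely determined power series with constant term $1$; cf.\ \cite[Proposition 4.3]{MMR}. Indeed, the recursions for the coefficients divide by $(i+bj)(i+bj\pm2p_0)$ and by $(ai+bj)(ai+bj\pm2p)$. These divisors are at least a constant times $(i+j)^2$ in modulus, so the series converge near the origin. The flow of $\theta$ continues them to meromorphic functions on $\C^2$, with poles only along the poles of the oper. We have $\Wr(\chi^+,\chi^-)=-2p_0$ and $\Wr(\bar\chi^+,\bar\chi^-)=-2p$.

\begin{lem}\label{lem:charge}
Let $U$ be a Gaudin oper whose momentum $p_0$ satisfies \eqref{NRG}. Write $F_\pm=\sum_{n\geq0}f^\pm_n(x)Y^n$.
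\begin{enumerate}[i)]
\item The functions $f_n^\pm$ are rational. There is a unique $r\in\Z$ with $U(\infty)=(p_0+r)^2$, and $\deg f_0^\pm=\pm r$.
\item If $p=p_0-br$ satisfies \eqref{NRB}, then $\deg f_n^\pm\leq n\pm r$ for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
i) The $f_n^\pm$ are meromorphic on $\C$ and satisfy
\begin{equation}\label{fn}
\big((\theta\pm p_0+nb)^2-U\big)f_n^\pm=(x-1)f_{n-1}^\pm,\qquad f^\pm_{-1}=0.
\end{equation}
This equation has a regular singularity at $\infty$, so they are rational. For $n=0$ it gives $(\deg f_0^\pm\pm p_0)^2=U(\infty)$. The claim follows because $2p_0\notin\Z$.

ii) By symmetry it suffices to treat the upper sign. Let $n\geq1$ be minimal with $j=\deg f_n^+>n+r$. The leading term of \eqref{fn} gives $(j+p_0+nb)^2=(p_0+r)^2$. Since $j+nb>r$, this means $-2p_0=(j+r)+nb$. If $j+r\geq0$ this contradicts \eqref{NRG}. If $j+r<0$, then $2p=-(j+r)a+(j-n-r)b$ contradicts \eqref{NRB}.
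\end{proof}

We say that a Gaudin oper has \emph{charge} $r$ if $U(\infty)=(p_0+r)^2$. An operator coming from a solution of \eqref{BAE} has charge $d_0-d_1$ \cite[Lemma 3.1]{MMR}.

\subsection{Sibuya solutions and $Q$-functions}
Put
\[
\Omega=\sum_{0\leq j\leq a/2}(-1)^j\binom{1/2}{j}\frac{X^{1/2}x^{-j}}{a/2-j},
\]
where the fraction is replaced by $\la\log x$ if $j=a/2$. For an oper of either kind, \eqref{eq} has a unique solution $\phi$ such that
\begin{equation}\label{sib}
\phi\sim X^{-1/4}e^{-\Omega},\qquad \phi'\sim-X^{1/2}\phi,
\end{equation}
as $X\to\infty$ with $\la$ fixed, in every closed subsector of $|\arg X|<3\pi$. This is the Liouville--Green theorem \cite[Chapter 6]{Ol}, and it uses only that $U$ is bounded at infinity; see also \cite[Proposition 4.5]{MMR}. In the BLZ case we write $\bar\phi$. Since $x^{-1}=a^{2/a}\bar\la X^{-1/a}$, the asymptotics of $\bar\phi$ are uniform for bounded $\bar\la$. We define
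\begin{equation}\label{Qdef}
Q_\pm(\la^{2/a})=\la^{\pm2(p_0+r)/a}\,\Wr(\phi,\chi^\pm),\qquad \bar Q_\pm(\bar\la)=\Wr(\bar\phi,\bar\chi^\pm).
\end{equation}
Up to non-zero factors depending only on $k,l,r$, these are the $Q$-functions of \cite[Section 4]{MMR}. When $k$ is an odd integer, $\Omega$ contains a logarithm and the normalization of the Sibuya solutions involves a convention. We use \eqref{sib} for both families.

\section{Gauge transformations}\label{sec:gauge}
\subsection{Poles and growth}
Let $\mc R\subset\C(X,Y)$ be the ring of functions with poles only on lines of the form $Y=0$, $X=c$ or $X=cY$, where $c\in\C$. Let $U,\tilde U\in\C(x)\cup\C(X)$. A \emph{gauge transformation} from $U$ to $\tilde U$ is an operator $D=\alpha+\beta\theta$, with $\alpha,\beta\in\mc R$, which maps solutions of \eqref{eq} for $U$ to solutions for $\tilde U$ and preserves Wronskians. With $q=X-Y+U$, this means that
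\begin{align}
(\tilde U-U)\alpha&=\alpha''+2q\beta'+q'\beta,\label{g1}\\
(\tilde U-U)\beta&=2\alpha'+\beta'',\label{g2}\\
1&=\alpha^2+\alpha\beta'-\alpha'\beta-q\beta^2.\label{g3}
\end{align}
On the vector $(\varphi,\varphi')$ it acts by a matrix in $SL_2(\mc R)$, so gauge transformations can be composed and inverted. The \emph{polar lines} of an oper are the lines $X=sY$, or $X=Z$, given by its poles.

\begin{lem}\label{lem:apriori}
Let $D$ be a gauge transformation from an oper $U$ to $\tilde U\in\C(x)\cup\C(X)$.
\begin{enumerate}[i)]
\item $\tilde U$ is an oper.
\item $\alpha$ and $\beta$ have poles only on the polar lines of $U$ and $\tilde U$.
\item After changing the sign of $D$ if necessary, $\alpha-1$ and $\beta$ have negative total degree and negative degree in $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu$ be one of the following: the total degree, the degree in $Y$, the order of the pole along $X=0$, the order of the pole along $Y=0$. Then $\nu(f')\leq\nu(f)$ for all $f$, $\nu(U)\leq0$, and $\nu(q)\leq1$.

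i) Suppose that $\nu(\tilde U-U)\geq1$. Then \eqref{g2} gives $\nu(\beta)\leq\nu(\alpha)-1$. So the right side of \eqref{g1} has $\nu\leq\nu(\alpha)$, which is impossible. Hence $\nu(\tilde U)\leq0$ for all four choices, and $\tilde U$ is regular at $0$ and $\infty$. For fixed $\la$, the functions $\alpha,\beta$ are meromorphic in $t$. Therefore so are the solutions for $\tilde U$.

Next let $\nu$ be one of the two degrees, so that $\nu(q)=1$. The terms $\alpha^2$ and $q\beta^2$ have degrees of different parity, and the other two terms in \eqref{g3} have smaller degree than the larger of them. Thus
\begin{equation}\label{parity}
\nu(\alpha^2+\alpha\beta'-\alpha'\beta-q\beta^2)=\max\big(2\nu(\alpha),\,2\nu(\beta)+1\big).
\end{equation}

ii) Suppose that $\alpha$ or $\beta$ has a pole along $X=0$, and let $N$ be the larger order. Let $\alpha_0,\beta_0\in\C(Y)$ be the coefficients of $X^{-N}$. By \eqref{g3},
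\[
\alpha_0^2+\alpha_0\beta_0'-\alpha_0'\beta_0-q|_{X=0}\,\beta_0^2=0.
\]
As $q|_{X=0}$ has degree one in $Y$, this contradicts the argument for \eqref{parity}. The line $Y=0$ is treated in the same way, using the degree in $X$.

Any other line allowed in $\mc R$ is transversal to $\theta$ at a generic point. If it is not a polar line, choose solutions $\varphi_1,\varphi_2$ for $U$, holomorphic near that point, with Wronskian $1$. The $D\varphi_i$ solve a non-singular equation, so they are holomorphic. Hence so are
\begin{equation}\label{cramer}
\alpha=\varphi_2'\,D\varphi_1-\varphi_1'\,D\varphi_2,\qquad \beta=\varphi_1\,D\varphi_2-\varphi_2\,D\varphi_1.
\end{equation}

iii) By \eqref{g3} and \eqref{parity}, for each of the two degrees we have $\nu(\beta)<0$, and $\nu(\alpha\mp1)<0$ for some sign. By ii), $\alpha=A/B$, where $A$ is a polynomial and
\begin{equation}\label{B}
B=\prod_i(X-Z_i)\prod_j(X-s_jY),\qquad Z_i,s_j\neq0,
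\end{equation}
with repetitions allowed. One monomial of $B$ has both maximal total degree and maximal degree in $Y$. Its coefficient in $A$ determines both signs, so they agree.
\end{proof}

From now on the sign of $D$ is chosen as in iii).

\begin{lem}\label{lem:degree}
If a Gaudin oper $U$ of degree $d_0$ is gauge equivalent to a BLZ oper $\bar U$, then $\bar U(\infty)=aU(0)-bU(\infty)+abd_0$.
\end{lem}
\begin{proof}
Let $D$ go from $U$ to $\bar U$, and expand $\beta$ into homogeneous components of decreasing total degree. Write the component of degree $-1$ as $h(x)/(X-Y)$. By \eqref{B}, $h$ is regular at $x=\infty$. The component of degree $0$ of \eqref{g1} is
\[
\bar U(\infty)-U=2h'-\frac{ax-b}{x-1}\,h.
\]
A pole of $h$ of order $j$ at $x=0$ would give a pole on the right, since $2j+b\neq0$. Comparing the poles in $\C^*$, we find $h=h(0)+\sum_sm_sx/(x-s)$. Evaluation at $0$ and at $\infty$ gives
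\[
\bar U(\infty)-U(0)=-bh(0),\qquad \bar U(\infty)-U(\infty)=-a\big(h(0)+d_0\big).
\]
Now eliminate $h(0)$.
\end{proof}

\subsection{The construction}
Substituting $X=xY$, we expand meromorphic germs at the origin in the field $\C(x)((Y))$. This is the expansion into homogeneous components of increasing degree. We write $\operatorname{ord}$ for the lowest degree that occurs.

\begin{prop}\label{prop:construct}
\hspace{1em}
\begin{enumerate}[i)]
\item Every Gaudin oper is gauge equivalent to exactly one BLZ oper.
\item Let $r\in\Z$, and let $\bar U$ be a BLZ oper whose momentum $p$ satisfies \eqref{NRB}. There is a gauge transformation $D$ from $\bar U$ to a Gaudin oper such that
\begin{equation}\label{ord}
\operatorname{ord}\big(X^{\mp p/a}D\bar\chi^\pm\big)\geq\pm r.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
We prove the two existence statements together. Let $\Bbbk=\C(X)$ in case i) and $\Bbbk=\C(x)$ in case ii). Then $\C(X,Y)=\Bbbk(Y)$, and $\theta$ preserves $\Bbbk[Y]$. Let $q$ be $X-Y$ plus the given oper. Let $M$ be the space of operators $D=\alpha+\beta\theta$ with $\alpha,\beta\in\Bbbk(Y)$, and put
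\[
\nabla D=(\alpha'+q\beta)+(\alpha+\beta')\theta,\qquad D_1\wedge D_2=\alpha_1\beta_2-\alpha_2\beta_1.
\]
We have $(\nabla D)\varphi=(D\varphi)'$ for every solution $\varphi$, and $(D_1\wedge D_2)'=\nabla D_1\wedge D_2+D_1\wedge\nabla D_2$.

\emph{Step 1: local lattices.} For each prime $\pi$ of $\Bbbk[Y]$, with local ring $\mc O_\pi$, we choose a free $\mc O_\pi$-submodule $\mc N_\pi\subset M$ of rank two such that
\begin{equation}\label{lattice}
\nabla\mc N_\pi\subset\mc N_\pi,\qquad \mc N_\pi\wedge\mc N_\pi=\mc O_\pi.
\end{equation}

(a) Suppose that $\pi=0$ is a polar line of the given oper. Near a generic point of this line there are solutions $\varphi_1,\varphi_2$ with Wronskian $1$ which are meromorphic in $(X,Y)$, with poles only on the line. To get them, prescribe constant Cauchy data on a nearby line of the same pencil. Let $\mc N_\pi$ consist of those $D$ for which $D\varphi_1$ and $D\varphi_2$ have no pole along the line. By \eqref{cramer} this is a free module of rank two, and it is stable under $\nabla$. Therefore $\mc N_\pi\wedge\mc N_\pi=\pi^j\mc O_\pi$ is stable under $\theta$. As $\pi'$ is a unit in $\mc O_\pi$, this forces $j=0$.

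(b) In case ii), for $\pi=Y$, let $\mc N_\pi$ consist of those $D$ which satisfy \eqref{ord}. The map $(\alpha,\beta)\mapsto(X^{\mp p/a}D\bar\chi^\pm)$ is given by a matrix over $\C(x)[[Y]]$ with determinant $-2p\neq0$. The operators $\theta\pm p$ do not lower $\operatorname{ord}$. Hence \eqref{lattice} holds.

(c) For every other $\pi$ we have $q\in\mc O_\pi$, and we take $\mc N_\pi=\mc O_\pi+\mc O_\pi\theta$.

The intersection $\mc N=\bigcap_\pi\mc N_\pi$ is a free $\Bbbk[Y]$-module of rank two with localizations $\mc N_\pi$. It is stable under $\nabla$, and it is contained in $\mc R+\mc R\theta$. Any basis $e,f$ of $\mc N$ satisfies $e\wedge f\in\Bbbk^*$.

\emph{Step 2: a cyclic vector.} Let $\deg$ be the degree in $Y$ over $\Bbbk$, and put $|D|=\max(\deg\alpha,\deg\beta+\frac12)$. Since $\deg q=1$ and $\theta$ does not raise degrees,
\begin{equation}\label{half}
|\nabla D|=|D|+\tfrac12.
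\end{equation}
Every basis satisfies $|e|+|f|\geq\frac12$, with equality if exactly one of $|e|,|f|$ is an integer. If $|e|-|f|=j\in\N$, we can lower $|e|$ by subtracting $cY^jf$ with $c\in\Bbbk$. So after finitely many steps we obtain a basis with
\[
|e|\in\Z,\qquad |f|=\tfrac12-|e|,\qquad |ge+hf|=\max(\deg g+|e|,\ \deg h+|f|).
\]
Write $\nabla e=ge+hf$ with $g,h\in\Bbbk[Y]$. By \eqref{half}, $|\nabla e|\notin\Z$. Hence $h\neq0$ and $\deg h=2|e|$, so $|e|\geq0$. In the same way, the coefficient of $e$ in $\nabla f$ has degree $1-2|e|\geq0$. Therefore $|e|=0$ and $h\in\Bbbk^*$, and $e,\nabla e$ is a basis of $\mc N$.

Multiply $e=\alpha+\beta\theta$ by an element of $\Bbbk^*$ so that $\alpha-1$ and $\beta$ have negative degree. Then $e\wedge\nabla e$ lies in $\Bbbk$ and equals $1$ up to terms of negative degree, so it equals $1$. Differentiating gives $e\wedge\nabla^2e=0$. Hence $\nabla^2e=\tilde qe$ with $\tilde q\in\Bbbk[Y]$. Comparing the first components shows that $\deg(\tilde q-q)\leq0$. Thus $\tilde q=X-Y+\tilde U$ with $\tilde U\in\Bbbk$, and $e$ is a gauge transformation to $\tilde U$. By Lemma \ref{lem:apriori}, $\tilde U$ is an oper.

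\emph{Step 3: uniqueness in} i). For a gauge transformation between two BLZ opers, Lemma \ref{lem:apriori} ii) gives $\alpha,\beta\in\C(X)[Y]$. Then part iii) of that lemma gives $D=1$.
\end{proof}

\section{Comparison of the $Q$-functions}\label{sec:compare}
\subsection{The correspondence}
\begin{thm}\label{thm:main}
Let $k>-2$ and $r\in\Z$. Let $p_0$ and $p=p_0-br$ satisfy \eqref{NRG} and \eqref{NRB}.
\begin{enumerate}[i)]
\item Gauge equivalence is a bijection between the Gaudin opers of momentum $p_0$ and charge $r$, and the BLZ opers of momentum $p$. The degrees of corresponding opers satisfy $d_0=d+r^2$.
\item The $Q$-functions of corresponding opers satisfy
\begin{equation}\label{QQbar}
Q_\pm\big(a^{2/a}\bar\la\big)=c_\pm\,\bar Q_\pm(\bar\la),\qquad c_\pm=(-b^2)^{\pm r}\,\frac{\Gamma(1\pm2p_0/b)}{\Gamma(1\pm2p/b)}.
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
i) Let $U$ be a Gaudin oper of momentum $p_0$ and charge $r$. Let $D$ be the gauge transformation from $U$ to a BLZ oper $\bar U$, given by Proposition \ref{prop:construct}. Put
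\[
\hat\chi^\pm=\la^{\pm2(p_0+r)/a}\chi^\pm=X^{\pm p/a}Y^{\pm r}F_\pm,\qquad H_\pm=X^{\mp p/a}D\hat\chi^\pm.
\]
Expand $H_\pm$ at the origin into homogeneous components $H_{\pm,n}$. By Lemma \ref{lem:charge}, the components of $Y^{\pm r}F_\pm$ have no poles along $X=0$ or $Y=0$. By \eqref{B}, the same is true for $\alpha$ and $\beta$. So $H_{\pm,n}$ can have poles only on lines $X=sY$ with $s\neq0$. On the other hand,
\[
\big((\theta\pm p)^2-\bar U(0)\big)H_{\pm,n}=\sum_{j\geq1}q_jH_{\pm,n-j},
\]
where the polynomials $q_j$ are the homogeneous components of $X-Y+\bar U$. The operator on the left raises the order of a pole on such a line by two. By induction on $n$, all $H_{\pm,n}$ are polynomials, so $H_\pm\in\C[[X,Y]]$.

Since $D$ preserves Wronskians, $pH_+(0)H_-(0)=p_0\neq0$. It follows that $\bar U(0)=p^2$ and
\begin{equation}\label{Dchi}
D\hat\chi^\pm=c_\pm\bar\chi^\pm
\end{equation}
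for some non-zero constants $c_\pm$. By \eqref{Uinf} and Lemma \ref{lem:degree},
\[
p^2+abd=a(p+br)^2-b(p+ar)^2+abd_0=p^2+ab(d_0-r^2).
\]

To prove injectivity, suppose that two such Gaudin opers give the same $\bar U$. By \eqref{Dchi}, the gauge transformation between them maps Frobenius solutions to constant multiples of Frobenius solutions. By \eqref{cramer} its coefficients lie in $\C(x)[[Y]]$. By Lemma \ref{lem:apriori} ii) they lie in $\C(x)[Y]$, and by iii) the transformation is the identity.

To prove surjectivity, let $\bar U$ have momentum $p$. Let $D$ be the gauge transformation of Proposition \ref{prop:construct} ii), from $\bar U$ to a Gaudin oper $U$. Then
\[
D\bar\chi^\pm=X^{\pm p/a}Y^{\pm r}\big(g_\pm(x)+O(Y)\big).
\]
By \eqref{B}, $Y^{\pm r}g_\pm$ has no poles along $X=0$ or $Y=0$. That is, $g_\pm$ is regular at $x=0$ and $\deg g_\pm\leq\pm r$. The functions $x^{\pm p_0}g_\pm$ solve $\varphi''=U\varphi$, and their Wronskian is $-2p\neq0$. Evaluating it at $0$ and $\infty$ shows that $g_\pm(0)\neq0$ and $\deg g_\pm=\pm r$. Hence $U(0)=p_0^2$ and $U(\infty)=(p_0+r)^2$.

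ii) Let $D$ go from $U$ to $\bar U$, and let $X\to\infty$ with $\la$ fixed. Then $Y/X\to0$, so \eqref{B} and Lemma \ref{lem:apriori} iii) give $\alpha=1+O(X^{-1})$ and $\beta=O(X^{-1})$. By \eqref{sib}, $D\phi\sim\phi$, and therefore $D\phi=\bar\phi$. Together with \eqref{Dchi} and \eqref{Qdef}, this gives $Q_\pm(a^{2/a}\bar\la)=c_\pm\bar Q_\pm(\bar\la)$.

To compute $c_\pm$, restrict \eqref{Dchi} to the line $X=0$:
\[
\big(\alpha+\beta(\theta\pm p)\big)\,Y^{\pm r}\,{}_0F_1\big(1\pm\tfrac{2p_0}b;-\tfrac Y{b^2}\big)=c_\pm\;{}_0F_1\big(1\pm\tfrac{2p}b;-\tfrac Y{b^2}\big).
\]
On this line $\alpha-1$ and $\beta$ are $O(1/Y)$, by Lemma \ref{lem:apriori} iii) and \eqref{B}. Let $Y\to-\infty$ and use
\[
{}_0F_1(1+\nu;w)\sim\frac{\Gamma(1+\nu)}{2\sqrt\pi}\,w^{-\nu/2-1/4}e^{2\sqrt w},\qquad w\to+\infty.
\]
This gives the stated values.
\end{proof}

\begin{rem}
For $r=0$, the passage from BLZ opers to Gaudin opers needs no condition on $p$. In the proof of Proposition \ref{prop:construct}, use the lattice (c) for $\pi=Y$. Then $\alpha$ and $\beta$ have $\operatorname{ord}\geq0$, so their restrictions to the two axes are regular at the origin. Equations \eqref{g1}--\eqref{g3} on the axes give $U(0)=U(\infty)=p^2$, and Lemma \ref{lem:degree} gives $d_0=d$. On $X=0$ the functions $\alpha,\beta$ are polynomials in $Y$, so $D=1$ there. Hence \eqref{QQbar} holds for $Q_+$ whenever $\operatorname{Re}p>0$, resonant values included.
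\end{rem}

Let $\bar\phi^*$ be the solution obtained from $\bar\phi$ by the substitution $\la\mapsto e^{-\pi i}\la$. This substitution fixes the point $(X,Y)$ and multiplies $\bar\chi^\pm$ by constants. By \eqref{sib}, $\bar\phi^*\sim iX^{-1/4}e^{\Omega}$ for $0\leq\arg X\leq2\pi$, and $\Wr(\bar\phi,\bar\phi^*)=2i$.

The next corollary proves \cite[Conjecture 6.6]{MMR} for $k$ not an odd integer, under \eqref{NRB}. For $r=0$, condition \eqref{NRB} follows from \eqref{NRG}.

\begin{cor}
In the setting of Theorem \ref{thm:main}, suppose that $k$ is not an odd integer. Then $Q_\pm$ are entire and $Q_\pm(0)\neq0$.
\end{cor}
\begin{proof}
For fixed $X$, the exponent $\Omega$ is a polynomial in $\bar\la$. So $\bar\phi$ is entire in $\bar\la$, and so are $\bar\chi^\pm$ and $\bar Q_\pm$. If $\bar Q_\pm(0)=0$, then at $\bar\la=0$ both $\bar\phi$ and $\bar\phi^*$ are multiples of $\bar\chi^\pm$. This contradicts $\Wr(\bar\phi,\bar\phi^*)=2i$. Now apply \eqref{QQbar}.
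\end{proof}

\subsection{The $Q$-functions determine the oper}
\begin{prop}\label{prop:unique}
Let $p$ satisfy \eqref{NRB}. Two BLZ opers of momentum $p$ with the same $\bar Q_\pm$ are equal. Hence the bijection of Theorem \ref{thm:main} is characterized by \eqref{QQbar}.
\end{prop}
\begin{proof}
Index the two opers by $1$ and $2$, and define $D=\alpha+\beta\theta$ by $D\bar\chi_1^\pm=\bar\chi_2^\pm$. Then \eqref{g1}--\eqref{g3} hold. By \eqref{cramer}, there is a polynomial $B(X)$ such that $B\alpha$ and $B\beta$ are entire on $\C^2$.

Since the $Q$-functions agree, $D\bar\phi_1=\bar\phi_2$ and $D\bar\phi_1^*=\bar\phi_2^*$. Fix $Y\neq0$ and let $X\to\infty$ with $0\leq\arg X\leq2\pi$. Then $\bar\la$ stays bounded, so \eqref{cramer} and \eqref{sib} show that $\alpha$ and $\beta$ are bounded. Hence $B\alpha$ and $B\beta$ are polynomials in $X$, and
\[
\alpha=\sum_{j\geq0}\alpha_j(Y)X^{-j},\qquad\beta=\sum_{j\geq0}\beta_j(Y)X^{-j}
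\]
with entire coefficients.

Equation \eqref{g1} expresses $(2bY\partial_Y-2aj+a)\beta_j$ through the $\alpha_i,\beta_i$ with $i<j$. Equation \eqref{g2} expresses $(bY\partial_Y-aj)\alpha_j$ through the $\beta_i$ with $i\leq j$. In both cases the expressions are differential operators with polynomial coefficients. An entire function $f$ such that $(Y\partial_Y-c)f$ is a polynomial is itself a polynomial. By induction, all $\alpha_j,\beta_j$ are polynomials. So $\alpha,\beta\in\C(X)[Y]$, and $D=1$ by Lemma \ref{lem:apriori} iii).
\end{proof}

\subsection{Examples}
\begin{exmp}
Let $d=1$ and $r=0$. The pole of the Gaudin oper is $s=b/a$. The pole of the BLZ oper is $Z=b(p^2-\frac14)$. The gauge transformation from the first to the second is
\[
D=1-\frac{abX}{(X-Z)(aX-bY)}\Big(\theta+\frac{aX+bY}{2(aX-bY)}\Big).
\]
\end{exmp}

\begin{exmp}\label{ex:collision}
Let $k=0$ and
\[
U=(l+\tfrac12)^2+\frac{6x}{(x-1)^2}+\frac{\rho\,x}{x-1},\qquad\rho=2l+2.
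\]
The recursion for a solution $t^{-2}(1+O(t))$ at $t=0$ has a single obstruction, equal to $\la^2(\rho^2-20\rho+52)/16$. So for $l=4+2\sqrt3$, $U$ is a Gaudin oper of degree $2$ and charge $1$, and it is not simple. Conditions \eqref{NRG} and \eqref{NRB} hold because $l$ is irrational. There is exactly one BLZ oper of degree $1$ and momentum $p=p_0-b$, and it is an operator \eqref{LB}. By Theorem \ref{thm:main}, $U$ is the only Gaudin oper with these $l,r,d_0$. So this operator \eqref{LB} has no partner \eqref{LG} of charge $1$.
\end{exmp}

\section{Deformations of monodromy-free oscillators}\label{sec:osc}
In this section a prime denotes $\partial_\xi$. A potential $u$ is \emph{monodromy-free} if all solutions of $\psi''=(u-E)\psi$ are meromorphic, for all $E$.

Let $h_n=e^{-\xi^2/2}H_n(\xi)$ be the Hermite functions. For a partition $\mu=(\mu_1\geq\dots\geq\mu_N)$ of $d$, put $n_i=\mu_{N+1-i}+i-1$. Let $V_\mu$ be the monic polynomial proportional to $\Wr(H_{n_1},\dots,H_{n_N})$. It has degree $d$. Put $u_\mu=\xi^2-2(\log V_\mu)''$. We use Oblomkov's theorem \cite{Ob}; see also \cite[Theorem 3.1]{CM1}:
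\begin{quote}
The monodromy-free potentials $\xi^2-2(\log y)''$, with $y$ monic of degree $d$, are the $\Part(d)$ distinct potentials $u_\mu$.
\end{quote}

\subsection{Darboux transformations in families}
Let $u_0$ be rational and monodromy-free. Let $\Def(u_0)$ be the set of formal series $u=\sum_{n\geq0}\e^nu_n$, with $u_n\in\C(\xi)$, for which all solutions of $\psi''=(u-E)\psi$, computed order by order in $\e$, are meromorphic. For fixed Cauchy data these solutions are entire in $E$. So it suffices to check the condition for all but finitely many $E\in\C$, and it then holds for all $E\in\C[[\e]]$.

\begin{lem}\label{lem:darboux}
Let $\psi_0\in e^{\pm\xi^2/2}\C(\xi)$ be a solution for $u_0$ with energy $E_0$. Assume that neither $\psi_0^2$ nor $\psi_0^{-2}$ has a primitive which is a rational multiple of itself. Put $\sigma_0=\psi_0'/\psi_0$ and $\tilde u_0=u_0-2\sigma_0'$.
\begin{enumerate}[i)]
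\item For $u\in\Def(u_0)$ there are unique $\sigma_n\in\C(\xi)$ and $E_n\in\C$, $n\geq1$, such that $\sigma=\sum\e^n\sigma_n$ and $E=\sum\e^nE_n$ satisfy $\sigma'+\sigma^2=u-E$. The map $u\mapsto\tilde u=u-2\sigma'$ is a bijection $\Def(u_0)\to\Def(\tilde u_0)$.
\item If two elements of $\Def(u_0)$ differ by $\e^nf+O(\e^{n+1})$, then their images differ by $\e^n\tilde f+O(\e^{n+1})$, where $\deg(\tilde f-f)\leq\max(\deg f,0)-2$.
\item If $\deg u_n\leq n+2$ for all $n$, then $\deg(\tilde u_n-u_n)\leq n$ for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
At order $n$ we must solve
\begin{equation}\label{ric}
(\psi_0^2\sigma_n)'=\psi_0^2\Big(u_n-E_n-\sum_{0<i<n}\sigma_i\sigma_{n-i}\Big).
\end{equation}
Choose any $E_n$. Let $\psi$ be a solution with energy $\sum_{i\leq n}\e^iE_i$ whose logarithmic derivative equals $\sum_{i<n}\e^i\sigma_i$ at one regular point. Then $\psi'/\psi$ agrees with this sum modulo $\e^n$, and its next coefficient is a meromorphic solution of \eqref{ric}. Hence the right side of \eqref{ric} has no residues, whatever $E_n$ is.

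A function in $e^{\pm\xi^2}\C(\xi)$ without residues is the derivative of a function in the same space plus $Ce^{\pm\xi^2}$, for a unique constant $C$. For $\psi_0^2$ we have $C\neq0$ by assumption. So exactly one $E_n$ makes \eqref{ric} solvable in $\C(\xi)$. The solution is unique because $\psi_0^{-2}$ is not rational.

For every constant energy other than $E_0$, the map $\psi\mapsto\psi'-\sigma\psi$ is a bijection from the solutions for $u$ to those for $\tilde u$. So $\tilde u\in\Def(\tilde u_0)$. The same construction with $\psi_0^{-1}$ gives the inverse map. This proves i).

Since $\sigma_0\sim\pm\xi$, the function $\sigma_n'+2\sigma_0\sigma_n$ has degree $\deg\sigma_n+1$. Applying this to the difference of two solutions of \eqref{ric} gives ii). Induction on $n$ gives $\deg\sigma_n\leq n+1$ in case iii), which proves iii).
\end{proof}

\begin{prop}\label{prop:def}
Let $V\in\xi^2+\e\,\C[\xi][[\e]]$. There is exactly one $u\in\Def(u_\mu)$ whose polynomial part, taken coefficient by coefficient, is $V$. It has the form
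\[
u=V-2(\log y)'',
\]
where $y=y_\mu(V)\in\C[[\e]][\xi]$ is monic of degree $d$ and $y\equiv V_\mu$ modulo $\e$. The class of $y$ modulo $\e^n$ depends only on the class of $V$. Condition {\rm(DG)} holds at each root of $y$ in the algebraic closure of $\C((\e))$.
\end{prop}
\begin{proof}
The potential $u_\mu+2N$ is obtained from $\xi^2$ by $N$ Darboux transformations \cite{Cr}. The $i$-th uses
\[
\psi_i=\Wr(h_{n_1},\dots,h_{n_i})/\Wr(h_{n_1},\dots,h_{n_{i-1}})\in e^{-\xi^2/2}\C(\xi).
\]
We check the assumption of Lemma \ref{lem:darboux}. Integrate along the real line, deformed to avoid the poles. Integration by parts gives
\[
\int\psi_i^2=\prod_{j<i}(2n_i-2n_j)\int h_{n_i}^2\neq0.
\]
So $\psi_i^2$ has no primitive in $e^{-\xi^2}\C(\xi)$. A primitive of $\psi_i^{-2}$ in $e^{\xi^2}\C(\xi)$ would give a second solution in $e^{\xi^2/2}\C(\xi)$. Undoing the previous steps, we would get a solution $e^{\xi^2/2}f$ for the potential $\xi^2$ with energy $2n_i+1$. Here $f$ would be a non-zero polynomial of degree $-n_i-1$, which is absurd.

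Next we claim that $\Def(\xi^2)=\xi^2+\e\,\C[\xi][[\e]]$. Let $u_n$ be the first coefficient with a pole, of order $j+1$ at a point $v$. By variation of constants, $\operatorname{res}_vu_n\varphi_1\varphi_2=0$ for any two solutions of the unperturbed equation. Give $\varphi_1$ the Cauchy data $(1,0)$ at $v$. Give $\varphi_2$ the data $(1,0)$ if $j$ is even and $(0,1)$ if $j$ is odd. Then the residue is a polynomial in $E$ of degree exactly $\lfloor j/2\rfloor$, a contradiction.

Lemma \ref{lem:darboux} now gives a bijection $W\mapsto u$ from $\xi^2+\e\,\C[\xi][[\e]]$ onto $\Def(u_\mu)$. Let $\Theta(W)$ be the polynomial part of $u$. By part ii) of the lemma, if $W$ changes by $\e^nf+O(\e^{n+1})$, then $\Theta(W)$ changes by $\e^n\tilde f+O(\e^{n+1})$, where $\tilde f$ has the same leading term as $f$. Solving order by order in $\e$, and by decreasing degree in $\xi$, we see that $\Theta$ is bijective and that $\Theta^{-1}$ preserves congruences modulo $\e^n$.

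Perturbation theory in the basis $\{h_n\}$ deforms each $h_n$ to an eigenfunction of $-\partial^2+W$ in $e^{-\xi^2/2}\C[\xi][[\e]]$. Let $e^{-N\xi^2/2}w$ be the Wronskian of those with indices $n_1,\dots,n_N$. By Crum's formula and the uniqueness in Lemma \ref{lem:darboux},
\[
u=W-2(\log w)''.
\]
By Weierstrass preparation, $w$ is the product of a unit of $\C[\xi][[\e]]$ and a monic polynomial $y\equiv V_\mu$. This gives the stated form of $u$, and $y$ modulo $\e^n$ is determined by $u$ modulo $\e^n$.

Finally, elements of $\C[\xi][[\e]]$ have Taylor expansions at each root of $y$. Crum's formula then gives two independent Laurent series solutions at that root, for all but finitely many $E$. This implies (DG).
\end{proof}

\subsection{Splitting of multiple poles}
Define polynomials $\mathsf p_j(s)$ by $\sum_j\mathsf p_j\eta^j=\exp(s\eta+\gamma\eta^3)$, where $\gamma\neq0$. Up to a rescaling, $\Wr(\mathsf p_1,\mathsf p_3,\dots,\mathsf p_{2n-1})$ is the $n$-th Yablonskii--Vorob'ev polynomial \cite{KO}. All its roots are simple \cite{FOU}.

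\begin{prop}\label{prop:split}
Let $u\in\Def(u_\mu)$. Suppose that $\deg u_n\leq n+2$ for all $n$, and that $\deg u_1=3$. Then the polynomial $y$ of Proposition \ref{prop:def} has $d$ distinct roots.
\end{prop}
\begin{proof}
Let $W=\sum\e^nW_n$ and $w$ be as in the previous proof. By Lemma \ref{lem:darboux} iii), $\deg W_n\leq n+2$ and $W_1=g\xi^3+\dots$ with $g\neq0$.

We use the quantum Birkhoff normal form. Filter $\C[\xi,\partial]$ by the total degree in $\xi$ and $\partial$, and let $L_0=-\partial^2+\xi^2$. The operator $\operatorname{ad}L_0$ is semisimple on each filtered piece, and its kernel is $\C[L_0]$. The commutator of elements of degrees $i$ and $j$ has degree at most $i+j-2$. So we can find inductively $A=\sum_{n\geq1}\e^nA_n$, with $A_n$ of degree at most $n+2$, such that
\[
e^{-A}(-\partial^2+W)e^A\in\C[L_0][[\e]].
\]
At first order $[L_0,A_1]+W_1\in\C[L_0]$. Hence the cubic part of $A_1$ is $\frac g2\xi^2\partial+\gamma\partial^3$, where $\gamma=-g/3$. The deformed eigenfunctions are $e^Ah_n$. The coefficient of $\e^n$ in $e^A$ is $(\gamma\partial^3)^n/n!$ plus a differential operator of order less than $3n$.

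Let $v$ be a root of $V_\mu$ of multiplicity $m$. The span of $h_{n_1},\dots,h_{n_N}$ has a basis $f_i=(\xi-v)^{j_i}+\dots$ with $j_1<\dots<j_N$, and $m=\sum j_i-\binom N2$. The span is invariant under $L_0$. So if $j\geq2$ belongs to $J=\{j_i\}$, then so does $j-2$.

Substitute $\xi=v+\e^{1/3}s$. By the description of $e^A$,
\[
e^Af_i=\e^{j_i/3}\big(e^{\gamma\partial_s^3}s^{j_i}+O(\e^{1/3})\big)=\e^{j_i/3}\big(j_i!\,\mathsf p_{j_i}(s)+O(\e^{1/3})\big).
\]
Hence $\e^{-m/3}w$ reduces modulo $\e^{1/3}$ to a non-zero multiple of $\Wr(\mathsf p_j:j\in J)$, a polynomial of degree $m$. If $0\in J$, we may delete $\mathsf p_0=1$ and lower the other indices by one, because $\partial_s\mathsf p_j=\mathsf p_{j-1}$. Repeating this, we arrive at $J=\{1,3,\dots,2n-1\}$ for some $n$. So the reduction has $m$ simple roots. By Hensel's lemma, $y$ has $m$ distinct roots near $v$.
\end{proof}

\section{Counting the opers}\label{sec:count}
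Fix $k$ and the degree. Once the integers $n$ at the poles are fixed, the absence of logarithms in the solutions is a system of algebraic equations. So the opers form a constructible family over the line of momenta. The same is true for the simple opers, for the Gaudin opers of a given charge, and for the solutions of \eqref{BAE}. The number of points in a fibre of such a family is the same for all but finitely many momenta $p$, and it equals the number of points over $\overline{\C(p)}$. We call the latter points \emph{branches}. Their coordinates are convergent Puiseux series in
\[
\delta=p^{-1/2}.
\]
If there are finitely many branches, every point over an extension of $\overline{\C(p)}$ is a branch.

For non-real $l$, conditions \eqref{NRG} and \eqref{NRB} hold for every $r$. By Lemma \ref{lem:charge} and Theorem \ref{thm:main}, every Gaudin oper of degree $d_0$ then has a charge $r$ with $r^2\leq d_0$. By constructibility this holds for all but finitely many $l$, and also over extensions of $\overline{\C(l)}$.

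\subsection{Large momentum, the BLZ opers and charge zero}
We consider BLZ opers of momentum $p$, choosing $X=p^2e^{at}$, and Gaudin opers of momentum $p$ which are regular at $x=1$. Apart from the pole terms, the potential \eqref{liouville} is $p^2V_0+O(1)$, where
\[
V_0=e^{-bt}+e^t\quad\text{(BLZ)},\qquad V_0=1/P\quad\text{(Gaudin)}.
\]
The function $V_0$ has a critical point $t_*$, given by $e^{at_*}=b$ and by $e^{t_*}=b/a$ respectively. We need its second and third derivatives in $\zeta$ at this point.

In the BLZ case $\zeta$ is an affine function of $\omega=e^{bt/2}$, and $V_0=\omega^{-2}+\omega^{2/b}$. At $t_*$,
\[
\omega^4\partial_\omega^2V_0=2(2/b+2),\qquad \omega^5\partial_\omega^3V_0=2(2/b+2)(2/b-5).
\]
In the Gaudin case $P'(t_*)=0$, so $\zeta$ is an affine function of $t$ up to terms of third order. Moreover $P''(t_*)=ae^{at_*}$ and $P'''(t_*)=a(a+b)e^{at_*}$. So the second derivative never vanishes. The third vanishes only in the BLZ case with $b=2/5$, that is, $k=-8/5$.

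Normalize $\zeta(t_*)=0$ and put $\zeta=\kappa\delta\xi$, where $\kappa^4\,\partial_\zeta^2V_0(t_*)=2$. Suppose that all poles are close to $t_*$. Let $\xi_s$ be their coordinates, and put $y=\prod(\xi-\xi_s)^{m_s}$. Up to an additive constant, the potential in the variable $\xi$ is $V[y]-2\partial_\xi^2\log y$, where
\begin{equation}\label{Vy}
V[y]=\xi^2+\sum_{j\geq1}g_j\delta^j\xi^{j+2}+\delta^2\Big(v_0(\delta\xi)+\sum_sm_s\,v(\delta\xi,\delta\xi_s)\Big).
\end{equation}
The functions $v_0$ and $v$ are holomorphic at the origin and do not depend on $p$. We have $g_1\neq0$, except in the BLZ case with $k=-8/5$.

The next lemma extends the localization results of \cite[Sections 4 and 5]{CM1} to all BLZ opers in our sense.

\begin{lem}\label{lem:loc}
The poles of BLZ opers of degree $d$ satisfy $Z=O(1+|p|^2)$. Along a branch, the poles tend to $t_*$ and the $\xi_s$ are bounded as $\delta\to0$.
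\end{lem}
\begin{proof}
Let $J$ be a set of poles in a disc on which $\zeta$ is a coordinate. Write $u=V_J+\sum_{s\in J}2m_s(\zeta-\zeta_s)^{-2}$. By (DG), for $s\in J$,
\[
\partial_\zeta V_J(\zeta_s)=\sum_{s'\in J\setminus\{s\}}4m_{s'}(\zeta_s-\zeta_{s'})^{-3}.
\]
By antisymmetry,
\begin{equation}\label{sumrule}
\sum_{s\in J}m_s\,\partial_\zeta V_J(\zeta_s)=0.
\end{equation}

Take a sequence of opers, each with a chosen pole $Z$. Passing to a subsequence, assume that all ratios $Z_s/Z$ converge in $\C\cup\{\infty\}$. Let $J$ be the set of poles for which the limit is $1$. Choose $X=Ze^{at}$. By \eqref{UB}, $V_J=p^2e^{-bt}+Ze^t+O(1)$ on a fixed disc about $t=0$. So \eqref{sumrule} gives
\[
Z-bp^2=o(|Z|+|p|^2)+O(1).
\]
This proves the first claim, and it shows that $Z/p^2\to b$ as $p\to\infty$.

Thus $\delta\xi_s\to0$ along a branch. Suppose that a pole $\xi_0$ of maximal growth is unbounded. Let $J$ be the set of poles with $\xi_s/\xi_0\to1$. In the variable $\xi$, \eqref{Vy} gives $\partial_\xi V_J(\xi_s)\sim2\xi_0$ for all $s\in J$. This contradicts \eqref{sumrule}.
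\end{proof}

\begin{thm}\label{thm:BLZcount}
Let $k>-2$ and $d\geq0$.
\begin{enumerate}[i)]
\item For all but finitely many $\bar l$ there are exactly $\Part(d)$ BLZ opers of degree $d$. If $k\neq-8/5$, then for all but finitely many $\bar l$ they are all simple.
\item For every $\bar l$ there are at most $\Part(d)$ operators \eqref{LB}.
\end{enumerate}
\end{thm}
\begin{proof}
i) Take a branch. By Lemma \ref{lem:loc}, the coefficients of $y$ are convergent power series in $\e=\delta^{1/e}$ for some integer $e\geq1$. The monodromy along any fixed small circle in the $\xi$-plane is trivial for small $\e$. So the limit potential is monodromy-free, and by Oblomkov's theorem it equals some $u_\mu$. For the same reason $V[y]-2\partial_\xi^2\log y\in\Def(u_\mu)$. By Proposition \ref{prop:def},
\begin{equation}\label{fix}
y=y_\mu(V[y]).
\end{equation}
By \eqref{Vy} and Proposition \ref{prop:def}, the right side is an $\e$-adic contraction in $y$. So for each $\mu$, equation \eqref{fix} has exactly one solution, and its coefficients lie in $\C[[\delta]]$. Hence there are at most $\Part(d)$ branches.

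Conversely, by the last assertion of Proposition \ref{prop:def}, each solution of \eqref{fix} defines an oper over the algebraic closure of $\C((\delta))$. So there are exactly $\Part(d)$ branches. If $g_1\neq0$, they are simple by Proposition \ref{prop:split}, applied with $\e=\delta$.

ii) The simple opers are defined by $d$ equations in the $d+1$ variables $p,Z_1,\dots,Z_d$, on the open set where the $Z_i$ are distinct and non-zero. So every component of this variety has dimension at least one. The fibres over the $p$-line are bounded by Lemma \ref{lem:loc}, hence finite. Therefore every component is a curve on which $p$ is not constant, and every solution persists for all nearby $p$. The bound now follows from i).
\end{proof}

\begin{cor}\label{cor:r0}
There are exactly $\Part(d)$ branches of Gaudin opers of degree $d$ and charge $0$. They are simple, and they are given by the solutions of \eqref{fix} in the Gaudin case.
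\end{cor}
\begin{proof}
The number of branches is $\Part(d)$ by Theorems \ref{thm:main} and \ref{thm:BLZcount}. In the Gaudin case, \eqref{fix} again has one solution over $\C[[\delta]]$ for each $\mu$. It defines a simple oper, because $g_1\neq0$. By \eqref{UG}, $U(\infty)-p^2=O(1)$ for this oper, so its charge is $0$.
\end{proof}

\subsection{Large momentum, non-zero charge}
We pass from charge $0$ to charge $r>0$ by the reproduction procedure \cite{MV,MMR}. Let $U_0$ be one of the branches of Corollary \ref{cor:r0}, and let $p$ be large and non-real. We construct $U_n\in\C(x)$, $n\geq0$, with two properties:
\begin{itemize}
\item $U_n(0)=(p+nb/2)^2$ and $U_n(\infty)=(p+na/2)^2$;
\item the solutions of \eqref{eq} for $U_n$ are $(x-1)^{n/2}$ times meromorphic functions of $t$.
\end{itemize}
Given $U_n$, the equation $\varphi''=U_n\varphi$ has a solution $x^{p+nb/2}(x-1)^{n/2}f(x)$, where $f$ is rational and $f(0)=1$. Its exponent at infinity is $p+na/2$, because $p$ is not real. Let $\sigma_n$ be its logarithmic derivative, and put
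\begin{equation}\label{chain}
\tau_{n+1}=-\sigma_n-\frac{P'}{2P},\qquad U_{n+1}=\tau_{n+1}'+\tau_{n+1}^2.
\end{equation}
The operator $(X-Y)^{-1/2}(\theta-\sigma_n)$ maps solutions for $U_n$ to solutions for $U_{n+1}$, and it changes the sign of Wronskians. So $U_{n+1}$ has the two properties, and $U_{2r}$ is a Gaudin oper gauge equivalent to $U_0$. It has momentum $p+br$ and charge $r$. By Theorem \ref{thm:main}, its degree is $d+r^2$, and every Gaudin oper with these data arises in this way.

The numerator of $f$ is found from a linear system. Hence the coefficients of $U_n$ and $\sigma_n$ are meromorphic in $\delta$, and
\begin{equation}\label{sigma}
\sigma_n=p+\frac{nb}2+\sum_je_j\frac{x}{x-x_j},
\end{equation}
with a bounded number of terms. Here $e_j\in\Z$ if $x_j\neq1$, and $e_j\in\frac12\Z$ if $x_j=1$.

\begin{lem}\label{lem:near}
For every $n$, the function $U_n$ has exactly $d$ poles at distance $O(\delta)$ from $t_*$. At each of them $U_n\sim2(t-t_s)^{-2}$.
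\end{lem}
\begin{proof}
Expand all functions in $\C(\xi)((\delta))$. Let $\mc A$ be the ring of series $\sum_{j\geq0}\delta^jf_j(\xi)$ with $\deg f_j\leq j$. It contains the functions of $t$ which are holomorphic at $t_*$, and $\theta\mc A\subset\delta^{-1}\mc A$. By \eqref{Vy}, $U_0\in p^2+p\mc A$.

Suppose that $U_n\in p^2+p\mc A$. By \eqref{sigma}, $\sigma_n=p+O(\delta^{-1})$. Solving $\sigma_n'+\sigma_n^2=U_n$ order by order then gives $\sigma_n\in p+\mc A$. By \eqref{chain}, $U_{n+1}-U_n$ is $-2\sigma_n'+\sigma_nP'/P$ plus a function of $t$ holomorphic at $t_*$. Since $P'(t_*)=0$, this difference lies in $p\mc A$ and is $O(\delta^{-1})$.

So for every $n$, up to a constant, the potential \eqref{liouville} in the variable $\xi$ has the form
\[
\xi^2+\sum_{j\geq1}g_j\delta^j\xi^{j+2}+(\text{an element of }\mc A),
\]
and it reduces to the same $u_\mu$ modulo $\delta$. Its monodromy along fixed small circles is trivial, so it lies in $\Def(u_\mu)$. Now apply Propositions \ref{prop:def} and \ref{prop:split}.
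\end{proof}

Near $x=1$ we put $t=w/p$ and let $p\to\infty$. By \eqref{sigma}, $\sigma_n/p$ tends to a rational function $\hat\sigma_n(w)$ with simple poles and with $\hat\sigma_n(\infty)=1$. Its residues are integers at $w\neq0$ and lie in $\frac12\Z$ at $w=0$. Also $U_n/p^2\to\hat U_n$ and $\tau_n/p\to\hat\tau_n$. With a prime now denoting $\partial_w$, and with $\hat\tau_0=-1$, we have
\[
\hat\tau_{n+1}=-\hat\sigma_n-\frac1{2w},\qquad \hat U_n=\hat\sigma_n'+\hat\sigma_n^2=\hat\tau_n'+\hat\tau_n^2,\qquad \hat\sigma_0=1.
\]
This is the exponential reproduction of \cite[Section 5.3]{MMR}. It is the Darboux chain of the Ohyama polynomials, whose zeroes are known to be simple \cite{OKSO,HH}. We give a direct proof of what we need.

\begin{lem}\label{lem:ohyama}
The function $\hat U_n$ has exactly $\lfloor n^2/4\rfloor$ non-zero poles. At each of them both $\hat\sigma_n$ and $\hat\tau_n$ have residue $-1$.
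\end{lem}
\begin{proof}
Put $\rho_n=2/(\hat\sigma_n-\hat\tau_n)$. The two Riccati equations give
\begin{equation}\label{rho}
\rho_n'=(\hat\sigma_n+\hat\tau_n)\rho_n=2\hat\sigma_n\rho_n-2=2\hat\tau_n\rho_n+2.
\end{equation}
We first prove by induction that
\begin{equation}\label{string}
w\hat U_n'+2\hat U_n=2\rho_n+4w\rho_n'.
\end{equation}
This is clear for $n=0$. Assume it for $n$, and put $\eta=\frac12(\hat\sigma_n'+\hat\sigma_n/w)$. Then
\[
\eta'-2\hat\tau_{n+1}\eta=\tfrac12\hat U_n'+\hat U_n/w,\qquad \rho_n'-2\hat\tau_{n+1}\rho_n=2+2\rho_n'+\rho_n/w.
\]
By \eqref{string}, $\rho_n-\eta$ solves $\rho'=2\hat\tau_{n+1}\rho+2$. This equation has only one rational solution, because $\hat\tau_{n+1}(\infty)\neq0$. So $\rho_{n+1}=\rho_n-\eta$. Moreover $\hat U_{n+1}-\hat U_n=-2\hat\sigma_n'+\hat\sigma_n/w+3/(4w^2)$, and therefore
\[
(w\partial_w+2)(\hat U_{n+1}-\hat U_n)=-2w\hat\sigma_n''-3\hat\sigma_n'+\hat\sigma_n/w=-(2+4w\partial_w)\eta.
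\]
This proves \eqref{string} for $n+1$.

Let $w_0\neq0$ be a pole of $\hat U_n$. By \eqref{string}, $\rho_n$ has a pole of order $1$ or $2$ at $w_0$. So $\hat\sigma_n$ and $\hat\tau_n$ have the same integer residue $e$ there. By \eqref{rho}, $\rho_n$ has order $2e$ at $w_0$. Hence $e=-1$.

The other non-zero poles of $\hat\sigma_n$ have residue $1$, and they are exactly the non-zero poles of $\hat U_{n+1}$. By induction, $\hat\sigma_n=1+n/(2w)+O(w^{-2})$ at infinity. Let $N_n$ be the number of non-zero poles of $\hat U_n$, and let $e_n=\operatorname{res}_0\hat\sigma_n$. Summing the residues of $\hat\sigma_n$ gives
\begin{equation}\label{Nn}
N_{n+1}-N_n=n/2-e_n.
\end{equation}

For $n\geq1$, the residues of $\hat\sigma_n$ and $\hat\tau_n$ at $0$ are either equal or have sum $1$. Thus
\[
\text{(A)}\ \ e_n=-e_{n-1}-\tfrac12\qquad\text{or}\qquad\text{(B)}\ \ e_n=e_{n-1}+\tfrac32.
\]
In case (A), $\rho_n$ has order $2e_n$ at $0$, and so does the right side of \eqref{string}. The left side has at most a simple pole, so $e_n\geq-\frac12$. Starting from $e_0=0$, we see that once (B) occurs we have $e_n\geq1$, and (A) never occurs again. Then \eqref{Nn} would give $N_n\to-\infty$. So (A) always holds, and $e_n$ alternates between $0$ and $-\frac12$. Now \eqref{Nn} gives $N_n=\lfloor n^2/4\rfloor$.
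\end{proof}

\begin{thm}\label{thm:Gcount}
Let $k>-2$, $d_0\geq0$ and $r\in\Z$. For all but finitely many $l$ the following holds.
\begin{enumerate}[i)]
\item There are exactly $\Part(d_0-r^2)$ Gaudin opers of degree $d_0$ and charge $r$, and all of them are simple. Here $\Part(d)=0$ for $d<0$.
\item These opers are in bijection with the solutions of \eqref{BAE} with $d_1=d_0-r$, taken up to permutations of the $s_i$ and of the $t_j$.
\end{enumerate}
\end{thm}
\begin{proof}
By constructibility it suffices to treat large non-real $l$. Put $d=d_0-r^2$.

i) The number is given by Theorems \ref{thm:main} and \ref{thm:BLZcount}. The substitution $(l,r)\mapsto(-l-1,-r)$ does not change the set of opers, so we may assume that $r\geq0$. Then each oper is some $U_{2r}$. By Lemma \ref{lem:near} it has $d$ distinct poles near $x=b/a$. By Lemma \ref{lem:ohyama} it has at least $r^2$ distinct poles near $x=1$, all different from $1$. Its degree is $d+r^2$, so it has no other poles and it is simple.

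ii) We claim that both Frobenius solutions of $\varphi''=U_{2r}\varphi$ have a pole at every pole $s$ of $U_{2r}$. Their logarithmic derivatives are $\sigma_{2r}$ and $\tau_{2r}$, where $\tau_0$ denotes the function $\sigma_0$ for the momentum $-p$. The residues at $s$ are $-1$ or $2$, and we must exclude $2$.

If $s$ is near $b/a$, a residue $2$ would give $U_{2r+1}$ or $U_{2r-1}$ a pole with leading coefficient $6$. This contradicts Lemma \ref{lem:near}; for $\tau_0$ we apply that lemma with momentum $-p$. If $s$ is near $1$, it is the only pole of $U_{2r}$ tending to a given pole $w_0$ of $\hat U_{2r}$. All other poles of $\sigma_{2r}$ or $\tau_{2r}$ tending to $w_0$ have residue $1$. The total residue is $-1$ by Lemma \ref{lem:ohyama}, so the residue at $s$ is $-1$. This proves the claim, for either sign of $r$.

Let $y_0=\prod(x-s_i)$. By Lemma \ref{lem:charge} and the claim, $L^G|_{\la=0}$ has a solution $x^{-l}y_1/y_0$, where $y_1$ is a monic polynomial of degree $d_0-r$ that does not vanish at $0$ or at any $s_i$. The roots $t_j$ of $y_1$ are regular points of the equation, so they are simple. Express the potential of $L^G|_{\la=0}$ through this solution. The absence of a pole at $t_j$ is then the second equation in \eqref{BAE}, and the value of the residue at $s_i$ is the first.

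Conversely, a solution of \eqref{BAE} gives a simple Gaudin oper of charge $d_0-d_1$, for which $x^{-l}y_1/y_0$ is a solution at $\la=0$ \cite[Proposition 2.1, Corollary 2.2]{MMR}. The oper determines $y_1$, because $2l+1\notin\Z$.
\end{proof}

Combining Theorems \ref{thm:main}, \ref{thm:BLZcount} and \ref{thm:Gcount} with Proposition \ref{prop:unique}, we obtain the conjecture of \cite{MMR} for operators with distinct poles.

\begin{cor}\label{cor:final}
Let $k>-2$, $k\neq-8/5$, $d\geq0$ and $r\in\Z$, and let the parameters be related by \eqref{param}. For all $l$ satisfying \eqref{NRintro}, with finitely many exceptions, there are exactly $\Part(d)$ operators $L^G$ of charge $r$ and exactly $\Part(d)$ operators $L^{BLZ}$. Each operator of one family has exactly one partner in the other family such that their $Q$-functions satisfy \eqref{QQbar}. \qed
\end{cor}

\begin{thebibliography}{OKSO06}

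\bibitem[BLZ04]{BLZ} V.~Bazhanov, S.~Lukyanov, and A.~Zamolodchikov, {\it Higher-level eigenvalues of Q-operators and Schroedinger equation}, Adv. Theor. Math. Phys. {\bf 7} (2004), 711--725.

\bibitem[CM21]{CM1} R.~Conti and D.~Masoero, {\it Counting monster potentials}, J. High Energy Phys. (2021), no. 02, 059.

\bibitem[CM23]{CM2} R.~Conti and D.~Masoero, {\it On solutions of the Bethe Ansatz for the quantum KdV model}, Comm. Math. Phys. {\bf 402} (2023), 335--390.

\bibitem[Cru55]{Cr} M.~Crum, {\it Associated Sturm--Liouville systems}, Quart. J. Math. Oxford {\bf 6} (1955), 121--127.

\bibitem[DG86]{DG} J.~Duistermaat and F.~Gr\"unbaum, {\it Differential equations in the spectral parameter}, Comm. Math. Phys. {\bf 103} (1986), 177--240.

\bibitem[DT99]{DT} P.~Dorey and R.~Tateo, {\it Anharmonic oscillators, the thermodynamic Bethe ansatz, and nonlinear integral equations}, J. Phys. A {\bf 32} (1999), L419--L425.

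\bibitem[FF11]{FF} B.~Feigin and E.~Frenkel, {\it Quantization of soliton systems and Langlands duality}, Adv. Stud. Pure Math. {\bf 61} (2011), 185--274.

\bibitem[FJM17]{FJM} B.~Feigin, M.~Jimbo, and E.~Mukhin, {\it Integrals of motion from quantum toroidal algebras}, J. Phys. A {\bf 50} (2017), 464001.

\bibitem[FOU00]{FOU} S.~Fukutani, K.~Okamoto, and H.~Umemura, {\it Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations}, Nagoya Math. J. {\bf 159} (2000), 179--200.

\bibitem[FV26]{FV} G.~Felder and A.~Veselov, with an appendix by N.~Nekrasov, {\it Harmonic locus and Calogero--Moser spaces}, Comm. Math. Phys. {\bf 407} (2026), 22.

\bibitem[GLVW22]{GLVW} D.~Gaiotto, J.~Lee, B.~Vicedo, and J.~Wu, {\it Kondo line defects and affine Gaudin models}, J. High Energy Phys. (2022), no. 01, 175.

\bibitem[HH25]{HH} J.~Harrow and A.~Hone, {\it Confluent Darboux transformations and Wronskians for algebraic solutions of the Painlev\'e III $(D_7)$ equation}, arXiv:2503.12696.

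\bibitem[KL21]{KL} G.~Kotousov and S.~Lukyanov, {\it ODE/IQFT correspondence for the generalized affine $\mathfrak{sl}(2)$ Gaudin model}, J. High Energy Phys. (2021), no. 09, 201.

\bibitem[KO96]{KO} K.~Kajiwara and Y.~Ohta, {\it Determinant structure of the rational solutions for the Painlev\'e II equation}, J. Math. Phys. {\bf 37} (1996), 4693--4704.

\bibitem[KP25]{KP} M.~Kudrna and T.~Proch\'azka, {\it On W-algebras and ODE/IM correspondence}, arXiv:2508.20793.

\bibitem[MMR25]{MMR} D.~Masoero, E.~Mukhin, and A.~Raimondo, {\it $Q$-functions for lambda opers}, Lett. Math. Phys. {\bf 115} (2025), 103. Statement numbers refer to arXiv:2312.08842.

\bibitem[MR26]{MR} D.~Masoero and G.~Ruzza, {\it ODE/IM correspondence at the free-fermion point. Laguerre Wronskians, shifted symmetric functions, and quantum KdV}, arXiv:2605.24563.

\bibitem[MV08]{MV} E.~Mukhin and A.~Varchenko, {\it Quasi-polynomials and the Bethe Ansatz}, Geom. Topol. Monogr. {\bf 13} (2008), 385--420.

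\bibitem[NY05]{NY} H.~Nakajima and K.~Yoshioka, {\it Instanton counting on blowup. I}, Invent. Math. {\bf 162} (2005), 313--355.

\bibitem[Obl99]{Ob} A.~Oblomkov, {\it Monodromy-free Schr\"odinger operators with quadratically increasing potentials}, Theoret. and Math. Phys. {\bf 121} (1999), 1574--1584.

\bibitem[OKSO06]{OKSO} Y.~Ohyama, H.~Kawamuko, H.~Sakai, and K.~Okamoto, {\it Studies on the Painlev\'e equations, V}, J. Math. Sci. Univ. Tokyo {\bf 13} (2006), 145--204.

\bibitem[Olv74]{Ol} F.~Olver, {\it Asymptotics and special functions}, Academic Press, 1974.

\bibitem[OSS80]{OSS} C.~Okonek, M.~Schneider, and H.~Spindler, {\it Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[Zho26]{Zh} Y.~Zhou, {\it Jordan blocks of quantum KdV from resonant BLZ polynomials at $c=-2$}, arXiv:2612.01968.

\end{thebibliography}
\end{document}
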